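\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exponents of class groups of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no loss in the constants, of the lower bounds of Kadets and Keliher for the exponents of class groups and relative class groups of curves over finite fields. All functions of small degree on a curve factor through one covering. Once this covering is fixed, a divisibility condition replaces the search for points in general position. The same method answers a finiteness question of Kadets and Keliher.
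\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g$ over a finite field $\F_q$, and let $\Pic^0 X$ be its group of divisor classes of degree zero, that is, the class group of $\F_q(X)$. The Weil bounds control the order of this group. They say little about its exponent when $q$ is fixed and $g$ is large, since the number of generators may grow with $g$.

Madan and Madden showed that the exponent nevertheless tends to infinity with the genus (see \cite{MM}), and Stichtenoth \cite{Sti79} obtained a lower bound of order $g^{1/3}/\log g$. Kadets and Keliher replaced the cube root by a square root. Their result involves the gonality $\gon X$, the least degree of a nonconstant function in $\F_q(X)$.

\begin{theorem}[{\cite[Theorem 1.2]{KK}}]\label{thm:absolute}
If $\gon X>1$ and $e$ is the exponent of $\Pic^0X$, then
\[
e\geqslant\max\left(\frac{\gon X}{2\lceil\log_q(2g+1)\rceil},\
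\frac{g}{4(\gon X-1)\lceil\log_q(7g+1)\rceil},\
\frac{\sqrt g}{4\lceil\log_q(7g+1)\rceil}\right).
\]
\end{theorem}

They also proved the first bounds for relative class groups.

\begin{theorem}[{\cite[Theorem 1.3]{KK}}]\label{thm:relative}
Let $\phi\colon X_1\to X_2$ be a separable covering of degree $n\geqslant2$ between curves over $\F_q$ of genera $g_1\geqslant2$ and $g_2\geqslant1$. The exponent $e$ of $\Pic^0X_1/\phi^*\Pic^0X_2$ satisfies
\begin{enumerate}
\item $e\geqslant\dfrac{\sqrt{g_1}}{8(n-1)\lceil\log_q(19g_1)\rceil}$;
\item $e\geqslant\left\lfloor c\dfrac{\sqrt{g_1}}{g_2}\right\rfloor$ for $c=\min\left(\dfrac1{16},\dfrac{g_2}{4\log_q(14g_1+1)}\right)$.
\end{enumerate}
\end{theorem}

Our purpose is to prove both theorems more simply than in \cite{KK}, which contains the only earlier proof we know. Most of the work there goes into choosing points. One counts ``non-fibral'' points of prime degree, estimates the number of classes of large order, and in the relative case imposes three genericity conditions on a pair of points, the last of which excludes an exceptional configuration of degree two. Our proof needs none of these steps. It selects points using only the Weil bound and the number of ramification points.

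Several ideas are taken from \cite{KK}: turning torsion classes of small divisors into functions of small degree, comparing these with a gonal map by the Castelnuovo--Severi inequality, and, in the relative case, using the order of $\Pic^0X_2$ and the operator $n-\phi^*\phi_*$. The brief argument for the first term in Theorem~\ref{thm:absolute} is also theirs. Our Lemma~\ref{lem:cover} is a variant of the tower theorem of Nguyen and Saito \cite{NS}, and its proof follows Poonen's treatment \cite[\S2]{Poonen}. The new step is to fix the covering given by that lemma \emph{before} choosing any points, and then to choose the degree of the points to suit the covering.

\begin{remark}
Both bounds in Theorem~\ref{thm:relative} are trivial when $n$ and $g_2$ are of order $\sqrt{g_1}$. For this reason \cite[Question 5.3]{KK} asks whether only finitely many coverings have a relative class group of given exponent. In Section~\ref{sec:question} we use the same method to prove $e\gg\sqrt{g_1/n}/\log g_1$, and deduce that the answer is yes. That section is not needed for Theorems~\ref{thm:absolute} and~\ref{thm:relative}.
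\end{remark}

\section{Outline and the idea of the proof}

There is a separable covering $\psi\colon X\to Z$, of some degree $m\geqslant2$, through which every function of degree at most $\sqrt g$ factors. Take $k\approx2\log_qg$, increasing it by one if necessary so that $m\nmid k$. The Weil bound gives two Galois orbits $P,Q\subset X(\F_{q^k})$ at which $\psi$ is unramified. If $e$ kills $\Pic^0X$, some function of degree $ek$ has zero set $P$ and pole set $Q$. The size of $P$ divides $k$, while unramified fibers of $\psi$ have size $m$, so $P$ is not a union of fibers. Hence the function does not factor through $\psi$, and $ek>\sqrt g$.

In Section~\ref{sec:jacobians} we carry this out for any quotient of $\Pic^0X$, which costs one use of the pigeonhole principle. This gives Theorem~\ref{thm:absolute} and part (2) of Theorem~\ref{thm:relative}. For part (1), in Section~\ref{sec:relative}, we apply $n-\phi^*\phi_*$ to the same divisor. The resulting function has further zeros, and we choose $Q$ so that none of them shares a fiber of $\psi$ with a point of $P$.

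\section{Conventions and tools}

Curves are smooth, projective and geometrically integral, and a \emph{covering} is a finite morphism of curves. Unless we say otherwise, curves, coverings, functions and divisors are defined over $\F_q$. Points, fibers and supports are always taken over $\Fbar_q$.

Let $\Omega_k$ be the set of Galois orbits in $X(\F_{q^k})$. The size of an orbit $P\in\Omega_k$ divides $k$, so
\[
\tilde P=\frac{k}{\#P}\sum_{z\in P}z
\]
is an effective divisor of degree $k$. Under a covering of degree $m$, the preimage of an orbit consists of at most $m$ orbits.

\subsection{Classical results}
Proofs of the following facts can be found in \cite{StiBook}. Over a perfect field of characteristic $p$, a function that is not a $p$th power defines a separable map to $\PP^1$. Over $\F_q$ we have $\gon X\leqslant g+1$, by Riemann--Roch and F.~K.~Schmidt's theorem that $X$ has a divisor of degree one.

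\begin{theorem}[Castelnuovo--Severi; {\cite[Theorem 3.11.3]{StiBook}}]\label{thm:CS}
Let $F$ be the function field of a curve over a perfect field. If $F$ is the compositum of two function fields $F_1,F_2$ over the same field, and $d_i=[F:F_i]$, then
\[
g(F)\leqslant d_1g(F_1)+d_2g(F_2)+(d_1-1)(d_2-1).
\]
\end{theorem}

\begin{theorem}[Riemann--Hurwitz]\label{thm:RH}
The ramification indices $e_z$ of a separable covering $X\to Z$ of degree $m$ satisfy
\[
\sum_{z}(e_z-1)\leqslant 2g-2-m(2g_Z-2)\leqslant 2g-2+2m.
\]
In particular, there are at most $4g$ ramification points if $m\leqslant g+1$.
\end{theorem}

\begin{theorem}[Weil]\label{thm:Weil}
We have $\#X(\F_{q^k})\geqslant q^k+1-2gq^{k/2}$ for all $k\geqslant1$, and
\[
(\sqrt q-1)^{2g}\leqslant\#\Pic^0X\leqslant(\sqrt q+1)^{2g}.
\]
\end{theorem}

If $q^{k/2}\geqslant3$, then $k\leqslant q^{k/2}$, because $k\leqslant2^{k/2}$ for $k\geqslant4$. Each orbit has at most $k$ points, so
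\begin{equation}\label{eq:orbits}
\#\Omega_k>q^{k/2}-2g\qquad\text{whenever }q^{k/2}\geqslant3.
\end{equation}

\section{Exponents of Jacobians}\label{sec:jacobians}

We begin by constructing the covering.

\begin{lemma}\label{lem:cover}
Let $X$ be a curve of genus $g$ and gonality $\gamma>1$ over $\kappa=\F_q$ or $\Fbar_q$. There is a separable covering $\psi\colon X\to Z$ over $\kappa$, with $2\leqslant\deg\psi\leqslant\gamma$, through which every function of degree at most $\max\bigl(g/(\gamma-1),\sqrt g\bigr)$ factors.
\end{lemma}

\begin{proof}
Fix a function $x$ of degree $\gamma$. By minimality it is not a $p$th power, so $\kappa(X)/\kappa(x)$ is separable. Put $d=g/(\gamma-1)$, and consider the intermediate fields $E$ of this extension for which
\[
g(E)\leqslant([E:\kappa(x)]-1)(d-1).
\]
The field $\kappa(x)$ is one of them and $\kappa(X)$ is not. Take a maximal such $E$, and let $\psi$ be the corresponding covering. If $f$ is nonconstant of degree at most $d$ and $r=[E(f):E]$, then Theorem~\ref{thm:CS} gives
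\[
g(E(f))\leqslant r\,g(E)+(r-1)(d-1)\leqslant([E(f):\kappa(x)]-1)(d-1).
\]
So $f\in E$ by maximality. Finally, if $f$ is nonconstant of degree at most $\sqrt g$, then $\gamma\leqslant\sqrt g$, and so $\deg f\leqslant d$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $\psi\colon X\to Z$ be a covering whose degree does not divide $k$. An orbit $P\in\Omega_k$ at which $\psi$ is unramified is not a union of fibers of $\psi$.
\end{lemma}

\begin{proof}
Otherwise $\deg\psi$ would divide $\#P$, which divides $k$.
\end{proof}

The two lemmas bound the exponent of every quotient of the class group.

\begin{theorem}\label{thm:quotient}
Suppose that $\gon X>1$, and let $H\subset\Pic^0X$ be a subgroup of order $h$. The exponent $e$ of $(\Pic^0X)/H$ satisfies
\[
e>\frac{\max\bigl(g/(\gon X-1),\sqrt g\bigr)}{2\log_q(6g+h)+2}.
\]
\end{theorem}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:cover} and put $a=2\log_q(6g+h)$. Of the two integers in $[a,a+2)$, choose one, $k$, that is not divisible by $\deg\psi$. By \eqref{eq:orbits} we have $\#\Omega_k>4g+h$, so there are distinct orbits $P_0,\dots,P_h\in\Omega_k$ at which $\psi$ is unramified.

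The $h+1$ classes $e(\tilde P_i-\tilde P_0)$ lie in $H$, so two of them coincide. Thus $e(\tilde P_i-\tilde P_j)$ is the divisor of a function $f$ for some $i\ne j$. The zero set of $f$ is $P_i$, so $f$ does not factor through $\psi$, by Lemma~\ref{lem:divide}. Therefore $ek=\deg f>\max\bigl(g/(\gon X-1),\sqrt g\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
The second and third bounds follow from Theorem~\ref{thm:quotient} with $H=0$, since $2\log_q(6g+1)+2\leqslant4\lceil\log_q(7g+1)\rceil$. For the first, let $k=2\lceil\log_q(2g+1)\rceil$. By \eqref{eq:orbits} there are distinct $P,Q\in\Omega_k$. Then $e(\tilde P-\tilde Q)$ is the divisor of a function of degree $ek$, so $ek\geqslant\gon X$.
\end{proof}

\begin{remark}
We do not need the counts $q^{s/2}-3g$ and $q^{k/2}-7g$ of classes of large order in \cite[Theorem 4.3]{KK}, but they are easy to recover. If $q^{s/2}>3g$, then $\Omega_s$ has more than $q^{s/2}-2g$ elements, and the differences $\tilde P-\tilde Q$ have order at least $(\gon X)/s$.

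Now let $k$ be prime and $t=q^{k/2}>7g$, and take $x,\psi$ as in Lemma~\ref{lem:cover}. An unramified orbit in $\Omega_k$ that is a union of fibers of $\psi$ is a single fiber, so $x$ maps it into $\PP^1(\F_q)$. Such orbits and the ramified ones contain at most $(g+1)(q+1)+4g\leqslant4gt$ points. More than $t-6g$ orbits remain, and their differences have order greater than $g/(k(\gon X-1))$. In either case, subtracting one of the divisors from the others gives the required classes.
\end{remark}

\section{Exponents of relative class groups}\label{sec:relative}

We keep the notation of Theorem~\ref{thm:relative} and write
\[
X=X_1,\qquad g=g_1,\qquad \ell=\lceil\log_q(19g)\rceil,\qquad M=\max\bigl(16g_2,\,4\log_q(14g+1)\bigr).
\]
Since $c/g_2=1/M$, that theorem is contained in the following one.

\begin{theorem}\label{thm:relative-full}
We have $e>\sqrt g/M$ and $e>\sqrt g/(8(n-1)\ell)$.
\end{theorem}

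\begin{proof}
For the first bound, apply Theorem~\ref{thm:quotient} to $H=\phi^*\Pic^0X_2$. Its order is $h\leqslant(\sqrt q+1)^{2g_2}\leqslant q^{3g_2}$. Hence $6g+h\leqslant\max(12g,q^{4g_2})\leqslant q^{M/4}$, and the denominator in Theorem~\ref{thm:quotient} is at most $M/2+2\leqslant M$.

For the second bound, put $b=(n-1)e\ell$ and suppose that $8b\leqslant\sqrt g$. In particular $n\leqslant\sqrt g$.

\smallskip
\noindent\textbf{Step 1: Constructing a function.}
\emph{Let $\psi\colon X\to Z$ be a separable covering of degree $m\leqslant\sqrt g$, and let $k\geqslant2\ell$ be divisible by neither $m$ nor $n$. Then some function of degree at most $2(n-1)ek$ does not factor through $\psi$.}

For $P\in\Omega_k$ put
\[
\Delta_P=n\tilde P-\phi^*\phi_*\tilde P=(n-1)\tilde P-(\phi^*\phi_*\tilde P-\tilde P).
\]
This is a difference of effective divisors of degree $(n-1)k$, supported in $\phi^{-1}\phi(P)$. The operator $n-\phi^*\phi_*$ kills $\phi^*\Pic^0X_2$. So for any $P,Q\in\Omega_k$ there is a function $f$ with divisor $e(\Delta_P-\Delta_Q)$, and $\deg f\leqslant2(n-1)ek$.

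By \eqref{eq:orbits} we have $\#\Omega_k>17g$. Choose $P$ unramified for both $\phi$ and $\psi$, which excludes at most $8g$ orbits. Put $S=\psi^{-1}\psi(P)$, and choose $Q$ outside $\phi^{-1}\phi(S)$, which excludes at most $mn\leqslant g$ orbits. Then the support of $\Delta_Q$ misses $S$.

The coefficients of $\Delta_P$ outside $P$ are nonpositive, and by Lemma~\ref{lem:divide} for $\phi$ they are not all zero. As $\Delta_P$ has degree zero, its coefficient along $P$ is positive. So $f$ vanishes on $P$ and nowhere else in $S$. But $S\ne P$ by Lemma~\ref{lem:divide} for $\psi$, so $f$ does not factor through $\psi$.

\smallskip
\noindent\textbf{Step 2: Applying it twice.}
First take $\psi=\phi$ and $k\in\{2\ell,2\ell+1\}$ not divisible by $n$. Since $k\leqslant3\ell$, Step 1 gives $\gon X\leqslant6b\leqslant\sqrt g$. We may therefore apply Step 1 to the covering $\psi$ of Lemma~\ref{lem:cover}. The integers $2\ell+1$, $2\ell+2$, $2\ell+3$ are pairwise coprime and at most $5\ell$, and so one of them is divisible by neither $\deg\psi$ nor $n$. This gives $g/(\gon X-1)<10b$. Hence $g<60b^2$, contradicting $8b\leqslant\sqrt g$.
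\end{proof}

This completes the proofs of Theorems~\ref{thm:absolute} and~\ref{thm:relative}.

\subsection{The finiteness question}\label{sec:question}
Applying Lemma~\ref{lem:cover} on $X\times_{X_2}X$ improves the dependence on $n$.

\begin{theorem}\label{thm:extra}
Under the hypotheses of Theorem~\ref{thm:relative}, we have $e>\sqrt{g/n}/(6\ell)$.
\end{theorem}

\begin{proof}
We may assume that $n\leqslant g$. Let $k$ be either of $2\ell,2\ell+1$, and put $t=q^{k/2}\geqslant19g$. Call $P\in\Omega_k$ \emph{good} if $\phi$ is unramified and injective on $P$.

\smallskip
\noindent\textbf{Step 1: There are more than $2g+2k$ good orbits.}
Composing $\phi$ with a gonal map of $X_2$ gives a function $y$ of degree at most $n(g_2+1)\leqslant g-1+2n<3g$. At most $1+\sum_{1\leqslant j\leqslant k/2}q^j<2t$ points of $\PP^1(\F_{q^k})$ have degree less than $k$. Discard their preimages under $y$, and the ramification points of $\phi$. More than $t(t-2g)-6gt-4g\geqslant10gt$ points of $X(\F_{q^k})$ remain, and their orbits are good. Since $k\leqslant t$ and $k^2\leqslant8t$, we have $10gt/k\geqslant2g+2k$.

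\smallskip
\noindent\textbf{Step 2: Passing to the fiber product.}
From now on we work over $\Fbar_q$. Let $C$ be the normalization of a component of $X\times_{X_2}X$ other than the diagonal. The projections $\pi_1,\pi_2\colon C\to X$ are distinct and separable, of the same degree $r\leqslant n-1$. By Theorem~\ref{thm:RH}, $g_C>r(g-1)\geqslant r^2g/n$. If the theorem fails, we therefore have $2erk\leqslant6er\ell\leqslant\sqrt{g_C}$.

Let $\psi\colon C\to Z$ be given by Lemma~\ref{lem:cover}, and let $E\subsetneq\Fbar_q(C)$ be the function field of $Z$. The two fields $\pi_i^*\Fbar_q(X)$ generate $\Fbar_q(C)$, so by symmetry we may assume that $F=\pi_1^*\Fbar_q(X)$ is not contained in $E$. We identify $F$ with $\Fbar_q(X)$.

\smallskip
\noindent\textbf{Step 3: Every good orbit $P$ is the zero set of a function in $F\cap E$.}
The sets $\pi_1^{-1}(P)$ and $\pi_2^{-1}(P)$ are disjoint. Indeed, $\pi_1$ and $\pi_2$ would agree at a common point because $\phi$ is injective on $P$, and then everywhere because $\phi$ is \'etale along $P$.

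By Step 1 there are good $Q,R\in\Omega_k$ with $\phi(P),\phi(Q),\phi(R)$ distinct. Since $\pi_1^*-\pi_2^*$ kills $\phi^*\Pic^0X_2$, the divisor $e(\pi_1^*-\pi_2^*)(\tilde P-\tilde Q)$ is principal. Its positive part $e(\pi_1^*\tilde P+\pi_2^*\tilde Q)$ has degree $2erk$, and so is a pullback from $Z$. The same holds for $e(\pi_1^*\tilde P+\pi_2^*\tilde R)$. Hence the pointwise minimum $e\pi_1^*\tilde P$ of these two divisors is a pullback from $Z$, and by symmetry so is $e\pi_1^*\tilde Q$.

Over $\Fbar_q$, every divisor class of degree zero on $X$ or $Z$ is torsion. So some positive multiple of $\pi_1^*(\tilde P-\tilde Q)$ is the divisor both of a function in $F$ and of a function in $E$. Their ratio is constant, so both lie in $F\cap E$.

\smallskip
\noindent\textbf{Step 4: Choosing $k$.}
The field $F\cap E$ thus defines a covering $\rho\colon X\to W$ over $\Fbar_q$, of some degree $m\geqslant2$. It is separable, because a nonconstant element of least degree in $F\cap E$ has no $p$th root in $F$: such a root would lie in $E$, as $\psi$ is separable. Since $\rho$ does not depend on $k$, we may now take $k$ not divisible by $m$.

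By Step 3, each good orbit $P$ is a union of $j\geqslant1$ fibers of $\rho$. It therefore contributes $jm-\#P\geqslant\max(1,m-k)$ to the sum in Theorem~\ref{thm:RH}. So the number of good orbits is at most
\[
\frac{2g-2+2m}{\max(1,m-k)}\leqslant2g+2k,
\]
which contradicts Step 1.
\end{proof}

The next statement answers \cite[Question 5.3]{KK}. For coverings whose relative class group has a given order, rather than a given exponent, see \cite{Kedlaya,ACHKR}.

\begin{corollary}
Fix $N\geqslant1$. Up to isomorphism, only finitely many separable coverings of degree at least two, between curves of genus at least two over finite fields, have a relative class group of exponent $N$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:RH} and~\ref{thm:extra} give $g_2-1<g/n<36N^2\ell^2$. Theorem~\ref{thm:relative-full} then gives $\sqrt g<NM\ll N^3(\log g)^2$, with an absolute implied constant. So $g$, $g_2$ and $n$ are bounded. The group $\Pic^0X$ is generated by $2g$ elements, so Theorem~\ref{thm:Weil} yields
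\[
(\sqrt q-1)^{2g}\leqslant N^{2g}(\sqrt q+1)^{2g_2}.
\]
As $g_2<g$, this bounds $q$. Over a given finite field there are finitely many curves of bounded genus, and finitely many maps of bounded degree between them.
\end{proof}

\end{document}
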